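\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{ingredient}{Ingredient}
\newtheorem*{condX}{Condition X}
\newtheorem*{condF}{Condition F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The optimal rate of strong approximation\\ for regression quantile processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Portnoy [\emph{Ann. Statist.} \textbf{40} (2012) 1714--1736] approximated a
piecewise linear interpolant of the regression quantile process by a Gaussian
process with error $(\log n)^{5/2}/\sqrt n$, and conjectured that the
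one-sample rate $(\log n)/\sqrt n$ is out of reach. We show that the
one-sample rate holds. It holds for the process itself, with an exponential
probability bound, for fixed designs satisfying no Cram\'er-type condition, and
for all $\tau\in[\eps_n,1-\eps_n]$ whenever $n\eps_n\to\infty$. For every
design covered, no continuous process achieves a better rate. The main tool is
a Koml\'os--Major--Tusn\'ady theorem for vector martingales, proved without a
dyadic scheme.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62E20, 60F17; secondary 62J99, 60G42.\\
\emph{Key words.} Regression quantiles, Hungarian construction, martingale coupling.

\section{Introduction}

Let $Y_1,\dots,Y_n$ be independent responses at fixed design points
$x_i\in\mathbb R^p$, and suppose that the $\tau$th quantile of $Y_i$ is
$x_i'\beta(\tau)$. The regression quantile $\hat\beta(\tau)$ of Koenker and
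Bassett (1978) minimizes
\[
\Phi_\tau(b)=\sum_{i=1}^n\rho_\tau(Y_i-x_i'b),\qquad
\rho_\tau(y)=y(\tau-\one\{y<0\}).
\]
Our question is how closely the process
\[
B_n(\tau)=\sqrt n\,\bigl(\hat\beta(\tau)-\beta(\tau)\bigr)
\]
can be coupled with a Gaussian process.

For one sample the answer is classical. Building on Koml\'os, Major and
Tusn\'ady (1975, 1976), Cs\"org\H o and R\'ev\'esz (1978) obtained the rate
$(\log n)/\sqrt n$. In regression the usual route is the Bahadur
representation; see Koenker (2005). It underlies the extensions to the tails
in Gutenbrunner et al.\ (1993), and to growing dimension in Chao, Volgushev and
Cheng (2017) and Belloni et al.\ (2019). But the Bahadur remainder is of order
$n^{-1/4}$, and no argument that discards it can do better than that.

The sharpest result known to us is due to Portnoy (2012), who worked instead
from the finite-sample density of $\hat\beta(\tau)$. On a fixed interval
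$[\eps,1-\eps]$, and under a Cram\'er-type condition on the design, his
Theorem~2 gives the error $(\log n)^{5/2}/\sqrt n$ for the interpolant of
$B_n$ on a grid of mesh $n^{-b}$, $b<1$. For $B_n$ itself he indicates the error
$n^{-a}$ for each $a<1/2$. He also conjectures that the power of the logarithm
must exceed one.

We prove that the exact order is $(\log n)/\sqrt n$. The upper bound needs
neither interpolation nor a Cram\'er-type condition, and it extends into both
tails. The proof replaces $\hat\beta(\tau)$ by a hyperplane that moves
monotonically through the data and is steered so as to stay within
$O((\log n)/n)$ of it. The observations crossed by this hyperplane generate a
martingale, which we couple with Brownian motion.

Section~\ref{s:appl} draws some consequences for inference.
Section~\ref{s:main} states the conditions and the two main theorems.
Section~\ref{s:ingr} sets out the ingredients and proves the preliminary
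lemmas. The martingale coupling is proved in Section~\ref{s:mart}, and the
moving hyperplane is analysed in Section~\ref{s:sweep}.
Section~\ref{s:final} completes the proofs of the main theorems.

\section{Implications for applications}\label{s:appl}

The notation here is that of Section~\ref{s:main}, with $p$ and $K$ fixed.

\begin{remark}
Simultaneous inference can cover almost all quantiles with nearly root-$n$
accuracy. Take $\eps=C(\log n)/n$ with $C$ large, and let $\mathcal K$ be the
Kolmogorov distribution function. Then, uniformly in $r$,
\[
\P\Bigl\{\sup_{\eps\le\tau\le1-\eps}
\bigl\|H_n^{-1/2}G_n(\tau)B_n(\tau)\bigr\|_\infty\le r\Bigr\}
=\mathcal K(r)^p+O\Bigl(\frac{\log n}{\sqrt n}\Bigr).
\]
To see this, apply Theorem~\ref{t:main} with $z=\log n$. Outside
$[\eps,1-\eps]$ the bridge is $O((\log n)/\sqrt n)$ except with probability
$O(1/n)$, and $\mathcal K$ has a bounded density. The error from estimating
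$G_n$ is a separate matter.
\end{remark}

\begin{remark}
Sparsity estimates use $\hat\beta(\tau+h)-\hat\beta(\tau-h)$, whose random
part is of order $\sqrt{h/n}$ at central quantiles. Theorem~\ref{t:main}
approximates these differences with error $O((\log n)/n)$, simultaneously in
$\tau$ and $h$. The approximation is therefore informative as soon as
$nh/(\log n)^2\to\infty$. It applies to factorial and other lattice designs.
\end{remark}

\section{Conditions, fundamental theorems and remarks}\label{s:main}

We write $|\cdot|$ for the Euclidean norm and the operator norm. Fix
$0<\eps\le1/4$, which may depend on $n$, and let $J=[\eps/2,1-\eps/2]$. Each
$Y_i$ has a continuous distribution function $F_i$, with
$F_i(x_i'\beta(u))=u$ for $u\in J$. On $J$ the function $x_i'\beta(u)$ has a
continuous positive derivative $1/g_i(u)$. Thus $g_i(u)$ is the density of
$Y_i$ at its $u$th quantile. Put
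\[
H_n=\frac1n\sum_ix_ix_i',\qquad G_n(u)=\frac1n\sum_ig_i(u)x_ix_i'.
\]
The following conditions involve a single number $K\ge2$.

\begin{condX}
$H_n$ is nonsingular and, for all $i$ and all $u\in J$,
\[
|H_n^{-1/2}x_i|\le K,\qquad g_i(u)\,|H_n^{1/2}G_n(u)^{-1}x_i|\le K.
\]
\end{condX}

\begin{condF}
Each $\log g_i$ is absolutely continuous on $J$, and almost everywhere
\[
u(1-u)\Bigl|\frac{d}{du}\log g_i(u)\Bigr|\le K.
\]
\end{condF}

Throughout, $C$ and $c$ are positive constants that depend only on $p$ and
$K$ and may change from line to line. The first theorem is the upper bound.

\begin{theorem}\label{t:main}
Assume Conditions X and F. On an extension of the probability space there is a
standard $p$-dimensional Brownian bridge $W_n^0$ such that, for all $z\ge0$,
\begin{equation}\label{main}
\P\Bigl\{\sup_{\eps\le\tau\le1-\eps}
\bigl|H_n^{-1/2}G_n(\tau)B_n(\tau)-W_n^0(\tau)\bigr|
>\frac{C(\log n+z)}{\sqrt n}\Bigr\}\le Ce^{-z}+Ce^{-cn\eps}.
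\end{equation}
The supremum may also be taken over all minimizers $\hat\beta(\tau)$. One can
take $C\le K^\gamma$ and $c\ge K^{-\gamma}$, where $\gamma$ depends only on $p$.
\end{theorem}

The second theorem shows that the rate is exact for every design.

\begin{theorem}\label{t:lower}
Assume Conditions X and F, and break ties by taking for $\hat\beta(\tau)$ the
minimizer of least norm. With probability at least $1-C/n$, every continuous
function $Z$ satisfies
\[
\sup_{1/4\le\tau\le3/4}\bigl|H_n^{-1/2}G_n(\tau)B_n(\tau)-Z(\tau)\bigr|
\ge\frac{c\log n}{\sqrt n}.
\]
\end{theorem}

Several comments may help to place these results.

(1) Keep $K$ fixed. The error in \eqref{main} is $O_P((\log n)/\sqrt n)$
whenever $n\eps\to\infty$. This includes the intermediate quantiles studied
pointwise by Chernozhukov (2005); for bounded $n\eps$ the limit laws are not
Gaussian. If $n\eps\ge C\log n$, the Borel--Cantelli lemma makes the bound
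almost sure. All the bridges can be defined on one space, since each is built
from the data and independent auxiliary variables.

(2) The process $Z_n=G_n^{-1}H_n^{1/2}W_n^0$ has the usual covariance
$(s\wedge t-st)G_n(s)^{-1}H_nG_n(t)^{-1}$. If $\eps$ is fixed and $H_n$ and
$G_n^{-1}$ are bounded, then
\[
\sup_{\eps\le\tau\le1-\eps}|B_n(\tau)-Z_n(\tau)|=O\bigl((\log n)/\sqrt n\bigr)
\quad\text{almost surely}.
\]
Linear interpolants on any grid inherit this bound. So the exponent $5/2$ of
Portnoy (2012) can be replaced by $1$, contrary to the conjecture in
comment~(2) of his Section~3.

(3) On a fixed interval, Conditions X and F follow from Portnoy's Conditions
X2 and F together with the customary assumption that the $g_i$ are bounded
away from zero and infinity. He uses the lower bound but does not list the
upper one. Some such bound is needed, since one very concentrated observation
can dominate $G_n$ while hardly affecting the fit. We do not use his
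Cram\'er-type Condition X1, or convergence of $G_n$ and $H_n$.

(4) If the ratios $g_i/g_j$ are bounded, the second half of Condition X
follows from the first. In a location-scale model Condition F is the tail
condition of Cs\"org\H o and R\'ev\'esz (1978). It holds on all of $(0,1)$
for normal, logistic, Cauchy and double exponential errors.

(5) Because the constants are polynomial in $K$, unbounded designs are also
covered. If $K$ grows like a power of $\log n$, the error is a power of
$\log n$ divided by $\sqrt n$. We do not determine the best dependence on $K$
or on $p$.

\section{Ingredients and outline of proof}\label{s:ingr}

Replacing $x_i$ by $H_n^{-1/2}x_i$, we assume that $H_n=I$, and we write $G$
for $G_n$. We may assume that $n\eps$, and hence $n$, exceeds any given
constant, since otherwise \eqref{main} is trivial. Each constant in the proof
of Theorem~\ref{t:main} is obtained from $K$, from constants depending only on
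$p$, and from earlier constants by sums, products and fixed powers. This gives
the last assertion of that theorem. Dots denote derivatives in $t$. Put
\[
U_i=F_i(Y_i),\qquad \nu(t)=nt(1-t),\qquad
\hat v(t)=nG(t)\bigl(\hat\beta(t)-\beta(t)\bigr).
\]
The $U_i$ are independent and uniform. With $L=2\log n+z$, the goal is to show
that $|\hat v-\sqrt n\,W_n^0|\le CL$.

\begin{ingredient}
We first linearize the hyperplanes on the probability scale. Let
$a_i(t)=g_i(t)G(t)^{-1}x_i$ on $[\eps,1-\eps]$, and extend $a_i$ continuously to
$[0,1]$ by constants. Then
\begin{equation}\label{a}
\sum_ix_ia_i(t)'=nI,\qquad |a_i(t)|\le K,\qquad t(1-t)|\dot a_i(t)|\le C .
\end{equation}
The last bound holds because, on $[\eps,1-\eps]$,
$\dot a_i=(\dot g_i/g_i)a_i-n^{-1}\sum_j(\dot g_j/g_j)a_jx_j'a_i$. Define
\[
T_i(t,v)=t+\frac{a_i(t)'v}{n},\qquad
\cR=\{(t,v):0\le t\le1,\ |v|\le\kappa\nu(t)\}.
\]
Here $\kappa\le1/(8K^2)$ is a constant so small that $|\dot a_i'v|\le n/4$
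on $\cR$. On this convex set, $|T_i-t|\le t(1-t)/4$ and
\begin{equation}\label{lip}
n|T_i(w)-T_i(\tilde w)|\le Cd(w,\tilde w),\qquad
d\bigl((t,v),(\tilde t,\tilde v)\bigr)=n|t-\tilde t|+|v-\tilde v|.
\end{equation}
For $t\in[\eps,1-\eps]$ let $b(t,v)=\beta(t)+n^{-1}G(t)^{-1}v$. There is a
constant $C_0$ such that, on $\cR$,
\begin{equation}\label{lin}
n\bigl|F_i(x_i'b(t,v))-T_i(t,v)\bigr|\le C_0|v|^2/\nu(t).
\end{equation}
Indeed, suppose that $|u-t|\le t(1-t)/(4K)$. By Condition F the function
$\phi(u)=g_i(t)x_i'(\beta(u)-\beta(t))$ has slope in $[1/2,2]$ there, and
$|\phi(u)-(u-t)|\le C(u-t)^2/(t(1-t))$. The equation $\phi(u)=a_i(t)'v/n$
has a solution in this range, and that solution is $F_i(x_i'b(t,v))$.
\end{ingredient}

\begin{ingredient}
Next we need some bounds for empirical processes. For $w\in\cR$ define
\[
S(w)=\sum_ix_i\bigl(\one\{U_i\le T_i(w)\}-T_i(w)\bigr),\qquad
\Pi(w,r)=\#\{i:n|U_i-T_i(w)|\le r\}.
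\]
By \eqref{a},
\begin{equation}\label{grad}
\sum_ix_i\bigl(\one\{U_i\le T_i(t,v)\}-t\bigr)=v+S(t,v).
\end{equation}

\begin{lemma}\label{l:osc}
Let $m\ge2$ and $L\ge\log m$. With probability at least $1-Ce^{-L}$, for all
$0\le r\le m$ and all $w,\tilde w$ in $\cR_m=\{(t,v)\in\cR:\nu(t)\le m\}$,
\begin{equation}\label{osc}
\Pi(w,r)\le C(r+L),\qquad
|S(w)-S(\tilde w)|\le C\bigl(\sqrt{Ld(w,\tilde w)}+L\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The set $\cR_m$ has a $1$-net for $d$ with at most $Cm^{p+1}$ points. We have
$\E\Pi(w,r)\le2r$. By \eqref{lip}, each coordinate of $S(w)-S(\tilde w)$ has
variance at most $Cd(w,\tilde w)$. Bernstein's inequality and a union bound
give \eqref{osc} on the net, for integers $r\le m+C$. If $d(w,w_0)\le1$,
then $\Pi(w,r)\le\Pi(w_0,r+C)$ and $|S(w)-S(w_0)|\le K\Pi(w_0,C)+C$. This
extends the bounds to $\cR_m$.
\end{proof}

Since $S(0,0)=S(1,0)=0$ almost surely, \eqref{osc} implies
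\begin{equation}\label{size}
|S(t,v)|\le C\bigl(\sqrt{L\nu(t)}+L\bigr).
\end{equation}
For $m=n$ the bounds hold on all of $\cR$ and for all $r$.

We also apply the lemma to every $m=2^j\ge n\eps/2$, with $\kappa_1^4m$ in
place of $L$, where $\kappa_1\le\kappa$ is a small constant. For
$m/2<\nu(t)\le m$, the left side of \eqref{ratio} below is then at most
$C\kappa_1^2\nu(t)$, with $C$ independent of $\kappa_1$. Fix $\kappa_1$ small
enough and sum the failure probabilities over $j$. With probability at least
$1-Ce^{-cn\eps}$,
\begin{equation}\label{ratio}
|S(t,v)|+K\,\Pi\bigl((t,v),C_0\kappa_1^2\nu(t)\bigr)<\kappa_1\nu(t)
\quad\text{for all }(t,v)\in\cR,\ \eps\le t\le1-\eps .
\end{equation}

\begin{lemma}\label{l:hardy}
Let $L\ge\log n$ and $J_L=[L/n,1-L/n]$. Let
$R(t)=\sum_ic_i(t)(\one\{U_i\le t\}-t)$, where the $c_i$ are nonrandom
measurable functions bounded by $C$. With probability at least $1-Ce^{-L}$,
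\begin{gather}
\int_{J_L}\frac{nR(t)^2}{\nu(t)^2}\,dt\le CL,\label{hardy}\\
\Bigl|\sum_ix_ia_i(t)'(\one\{U_i\le t\}-t)\Bigr|\le C\sqrt{L\nu(t)}
\qquad(t\in J_L).\label{xa}
\end{gather}
\end{lemma}

\begin{proof}
We use Talagrand's inequality in the following form (Massart, 2000). Let
$\zeta_i$ be independent centered elements of a separable Hilbert space, with
$\|\zeta_i\|\le b$ and $\sum\E\langle g,\zeta_i\rangle^2\le\sigma^2\|g\|^2$
for all $g$. Then, with probability at least $1-e^{-L}$,
\[
\Bigl\|\sum\zeta_i\Bigr\|\le2\E\Bigl\|\sum\zeta_i\Bigr\|+C(\sigma\sqrt L+bL).
\]
Take $\zeta_i(t)=\sqrt n\,c_i(t)(\one\{U_i\le t\}-t)/\nu(t)$ in $L^2(J_L)$. Then
\[
|\zeta_i(t)|\le\frac C{\sqrt n}
\Bigl(\frac{\one\{U_i\le t\}}t+\frac{\one\{U_i>t\}}{1-t}\Bigr).
\]
Hence $b\le C/\sqrt L$ and $\E\|\sum\zeta_i\|^2\le C\log n$. Hardy's
inequality, $\int_0^1(\int_u^1|g(t)|\,dt/t)^2du\le4\|g\|^2$, and its mirror
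image give $\sigma\le C$. This proves \eqref{hardy}.

For \eqref{xa}, apply Bernstein's inequality on a grid of mesh $n^{-2}$.
Between grid points use \eqref{a} and the bound $\Pi((t,0),1)\le CL$.
\end{proof}
\end{ingredient}

\begin{ingredient}
An approximate solution of the gradient condition locates all the minimizers.

\begin{lemma}\label{l:loc}
Let $t\in[\eps,1-\eps]$. Suppose that every $v$ with $|v-v_0|\le r$ satisfies
$(t,v)\in\cR$ and
\begin{equation}\label{loc}
|v_0+S(t,v)|+K\,\Pi\bigl((t,v),C_0|v|^2/\nu(t)\bigr)<r .
\end{equation}
Then $|\hat v(t)-v_0|<r$ for every minimizer $\hat\beta(t)$.
\end{lemma}

\begin{proof}
A subgradient of $\Phi_t$ at $b(t,v)$ has the form $\xi=\sum x_i(y_i-t)$ with
$y_i\in[0,1]$. By \eqref{lin}, $y_i=\one\{U_i\le T_i(t,v)\}$ unless $i$ is
counted by $\Pi$ in \eqref{loc}. Thus \eqref{grad} gives $|v-\xi-v_0|<r$.

The map $v\mapsto v-\partial\Phi_t(b(t,v))$ has a closed graph and nonempty
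convex values, and it sends the closed ball into its interior. By Kakutani's
fixed point theorem the ball contains a minimizer. No minimizer lies on the
boundary, and the set of minimizers is convex.
\end{proof}
\end{ingredient}

\begin{ingredient}
The path $\hat\beta(t)$ is awkward to follow, because it can move up at some
design points and down at others. We construct instead a path $v(t)$ along which
every $T_i(t,v(t))$ increases. It meets the observations one at a time and
still nearly solves the gradient condition.

\begin{theorem}\label{t:sweep}
There are a constant $C_1$, a process $v(t)$ and a standard Brownian bridge
$W_n^0$ with the following property. For each $L\ge2\log n$, with probability
at least $1-Ce^{-L}-Ce^{-cn\eps}$, every $t$ with $\nu(t)\ge C_1L$ satisfies
$(t,v(t))\in\cR$ and
\[
|v(t)|\le C\sqrt{L\nu(t)},\qquad |v(t)+S(t,v(t))|\le CL,\qquad
|v(t)-\sqrt n\,W_n^0(t)|\le CL .
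\]
\end{theorem}
\end{ingredient}

\begin{ingredient}
The Gaussian approximation in Theorem~\ref{t:sweep} comes from the next
result, which does not involve the regression model.

\begin{theorem}\label{t:mart}
Let $(M_k,\cF_k)_{0\le k\le N}$, $N\ge3$, be a martingale in $\mathbb R^p$,
and let $V_k$ be adapted symmetric matrices. Suppose that $M_0=0$, $V_0=0$, and
that the increments satisfy $|\Delta M_k|\le K$ and $|\Delta V_k|\le K$. Put
\[
\Gamma_k=\E[\Delta M_k\Delta M_k'-\Delta V_k\mid\cF_{k-1}].
\]
On an extension of the probability space there is a standard Brownian motion
$W$ with the following property. For each $L\ge\log N$ there is an event of
probability at least $1-Ce^{-L}$ on which, whenever $l\le N$ and
$0=t_0\le\dots\le t_l$ satisfy
\begin{equation}\label{hyp}
|V_k-t_kI|\le L,\quad k-j\le K(t_k-t_j+L)\quad(0\le j\le k\le l),\qquad
\sum_{k\le l}|\Gamma_k|^2\le L,
\end{equation}
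we have $\max_{k\le l}|M_k-W(t_k)|\le CL$.
\end{theorem}

For example, take $V_k=kI$ and $t_k=k$. Then a martingale with bounded
increments and identity conditional covariances stays within $O(\log N)$ of a
Brownian motion. For independent vectors this rate is due to Zaitsev (1998),
following Einmahl (1989). Chatterjee (2012) gave another proof for simple random
walk, and Merlev\`ede and Rio (2015) treated real functionals of geometrically
ergodic Markov chains. We have not found the martingale statement in the
literature. Skorokhod embedding and Yurinskii-type couplings (Cattaneo, Masini
and Underwood, 2025) give errors that are powers of $N$.

The proof replaces one increment at a time, as in Lindeberg's method. Zhai
(2018) used such replacements to bound the transport distance of a single
sum from the normal law. Each of our replacements uses the drift of F\"ollmer
(1985), which Eldan, Mikulincer and Zhai (2020) applied to central limit
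theorems. Here the drift is run backward from infinite time. As a result, one
replacement moves the whole future path, by roughly $1/m$ at distance $m$.
\end{ingredient}

\section{Proof of Theorem~\ref{t:mart}}\label{s:mart}

A \emph{Brownian motion on} $[\sigma,\infty)$ will mean a continuous process
whose increments are standard Brownian and independent of its value at
$\sigma$. We begin with a single replacement.

\begin{lemma}\label{l:step}
Let $\xi$ be a centered random vector and $\Xi$ a random symmetric matrix, both
bounded by $K$, and put $\Gamma=\E(\xi\xi'-\Xi)$. Let $\sigma>0$ and
$\Sigma_s=\Sigma_\sigma+(s-\sigma)I$, with $\Sigma_\sigma\ge2K^2I$. Suppose
that, given $(\xi,\Xi)$, the process $Y$ is a Brownian motion on
$[\sigma,\infty)$ with $Y(s)\sim\mathcal N(\xi,\Sigma_s-\Xi)$. Then there is a
nonrandom function $h$ such that
\begin{equation}\label{transform}
\tilde Y(s)=Y(s)-\Sigma_s\int_s^\infty\Sigma_u^{-2}\,
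h\bigl(u,\Sigma_u^{-1}Y(u)\bigr)\,du
\end{equation}
is a Brownian motion on $[\sigma,\infty)$ with
$\tilde Y(s)\sim\mathcal N(0,\Sigma_s)$. Moreover,
\begin{equation}\label{h}
|h(u,\theta)|\le C\bigl(|\theta|^2+|\Sigma_u^{-1}|+|\Gamma|^2\bigr)
\qquad\text{for }|\theta|\le1/K .
\end{equation}
\end{lemma}

\begin{proof}
The ratio of the density of $Y(s)$ to that of $\mathcal N(0,\Sigma_s)$,
evaluated at $\Sigma_s\theta$, is $\lambda(s,\theta)=\E e^{\ell}$, where
\[
\ell=\theta'\xi-\tfrac12\theta'\Xi\theta
-\tfrac12(\xi-\Xi\theta)'(\Sigma_s-\Xi)^{-1}(\xi-\Xi\theta)
-\tfrac12\log\det(I-\Sigma_s^{-1}\Xi).
\]
Put $h=\nabla_\theta\log\lambda$. For $|\theta|\le1/K$, the quantity $|\ell|$ is
bounded by a constant depending only on $p$, and
\[
e^\ell=1+\theta'\xi+O(|\theta|^2+|\Sigma_s^{-1}|),\qquad
\nabla_\theta\ell=\xi-\Xi\theta+O(|\Sigma_s^{-1}|).
\]
Since $\E\xi=0$, it follows that
$\nabla_\theta\lambda=\Gamma\theta+O(|\theta|^2+|\Sigma_s^{-1}|)$. Also
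$\lambda\ge c$, so \eqref{h} holds.

Let $\mathbb Q$ be the law claimed for $\tilde Y$, and put
$\theta_s=\Sigma_s^{-1}Y(s)$. Under $\mathbb Q$ the covariance of $\theta_s$ and
$\theta_u$ is $\Sigma_u^{-1}$ for $u\ge s$. Hence, in the time variable $1/s$,
the process $\theta$ is a continuous Gaussian martingale. It starts from $0$ and
has bracket $\Sigma_s^{-1}=\int_s^\infty\Sigma_u^{-2}\,du$.

The law of $Y$ and the law $\mathbb Q$ have the same transitions. So the density
of the first with respect to the second, on the field generated by
$\{Y(u):u\ge s\}$, is $\lambda(s,\theta_s)$. This is a positive martingale in
the time $1/s$, starting from $1$, and It\^o's formula gives
$d\lambda=\lambda h'd\theta$. By Girsanov's theorem,
\[
\theta_s-\int_s^\infty\Sigma_u^{-2}h(u,\theta_u)\,du
\]
is a continuous local martingale under the law of $Y$, with the same bracket
as before. The integral converges by \eqref{h}, since $\theta_u\to0$. By
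L\'evy's characterization this process has the law that $\theta$ has under
$\mathbb Q$. Multiplying by $\Sigma_s$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mart}]
(i) \emph{Construction.} Put $\Sigma_k(s)=sI-V_k$, $\sigma_0=0$, and
$\sigma_k=2K^2+\max_{j<k}|V_j|$ for $k\ge1$. Note that $\sigma_k$ is
$\cF_{k-1}$-measurable. We construct $X_N,X_{N-1},\dots,X_0$ so that, given
$\cF_k$,
\begin{equation}\label{law}
X_k\text{ is a Brownian motion on }[\sigma_k,\infty)\text{ with }
X_k(s)\sim\mathcal N(M_k,\Sigma_k(s)).
\end{equation}
Generate $X_N$ from independent Gaussian variables. Suppose that $X_k$ has been
constructed. Apply Lemma~\ref{l:step}, conditionally on $\cF_{k-1}$, with
\[
Y=X_k-M_{k-1},\quad \xi=\Delta M_k,\quad \Xi=\Delta V_k,\quad
\Sigma_s=\Sigma_{k-1}(s),\quad\sigma=\sigma_k .
\]
Set $X_{k-1}=M_{k-1}+\tilde Y$ on $[\sigma_k,\infty)$. Extend it to
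$[\sigma_{k-1},\sigma_k]$ by sampling from the Gaussian conditional law that
\eqref{law} prescribes. Then $W=X_0$ is a standard Brownian motion. The
construction does not depend on $L$.

If $L>N$, then $|M_k|\le KL$ and $t_k\le(K+1)L$, and the conclusion follows from
the maximal inequality for $W$. So assume that $L\le N$. Then $t_k\le(K+1)N$.

\medskip
(ii) \emph{Two Gaussian events.} Let $\mu_k$ be the least eigenvalue of $V_k$.
Apply the maximal inequality to \eqref{law} on dyadic ranges of $u-\mu_k$. With
probability at least $1-Ce^{-L}$,
\begin{equation}\label{apriori}
|X_k(u)-M_k|^2\le C(u-\mu_k)\bigl(L+\log(u-\mu_k)\bigr)
\qquad(1\le k\le N,\ u\ge\sigma_k).
\end{equation}
Next put $W=0$ on the negative axis. For $i\ge0$ define
\[
\omega_i(s)=2^{-i}\bigl(\operatorname{diam}W([s-2^i,s+2^i])\bigr)^2,
\qquad \pi_i=\min(1,N2^{-i}).
\]
We claim that, with probability at least $1-Ce^{-L}$,
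\begin{equation}\label{omega}
\sum_{i\ge0}\pi_i\omega_i(s)\le CL\qquad(0\le s\le(K+2)N).
\end{equation}
Since $\omega_i(s)\le2\omega_{i+1}(\lfloor s\rfloor)$, it suffices to treat
integers $s$. Let $\zeta_0=\omega_0(s)^{1/2}$. For $j\ge1$, let $2^{j/2}\zeta_j$
be the sum of the diameters of $W([s-2^j,s-2^{j-1}])$ and
$W([s+2^{j-1},s+2^j])$. The $\zeta_j$ are independent, and
$\E\exp(c\zeta_j^2)\le2$. Moreover,
$\omega_i(s)^{1/2}\le\sum_{j\le i}2^{(j-i)/2}\zeta_j$, so that
$\sum\pi_i\omega_i(s)\le C\sum\pi_j\zeta_j^2$. By Jensen's inequality,
\[
\E\exp\Bigl(c\sum_j\pi_j\zeta_j^2\Bigr)\le2^{\sum\pi_j}\le8N.
\]
Markov's inequality and a union bound prove \eqref{omega}. From now on we argue
pathwise, assuming \eqref{hyp}, \eqref{apriori} and \eqref{omega}.

\medskip
(iii) \emph{One displacement.} Put $s_k=t_k+\Lambda L$, where $\Lambda$ is a
large constant. Until it is fixed in step (iv), no constant depends on
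$\Lambda$. Let $1\le k\le l$, $u\ge s_k$ and $m=u-t_k$. Then $u\ge\sigma_k$, and
the eigenvalues of $\Sigma_{k-1}(u)$ lie in $[m/2,2m]$. By \eqref{apriori},
\[
\bigl|\Sigma_{k-1}(u)^{-1}(X_k(u)-M_{k-1})\bigr|^2
\le\frac{C(L+\log m)}m\le\frac{C\log\Lambda}\Lambda\le\frac1{K^2}.
\]
So \eqref{h} applies. For $s\ge s_k$, the displacement $D_k=X_k-X_{k-1}$
therefore satisfies
\begin{equation}\label{D}
|D_k(s)|\le C\Bigl\{|\Gamma_k|^2+\frac1{s-t_k}
+(s-t_k)\int_s^\infty\frac{|X_k(u)-M_k|^2}{(u-t_k)^4}\,du\Bigr\}.
\end{equation}
Inserting \eqref{apriori} gives the cruder bound
\begin{equation}\label{crude}
|D_k(s)|\le C\Bigl\{|\Gamma_k|^2+\frac{L+\log(s-t_k)}{s-t_k}\Bigr\}\le C .
\end{equation}

\medskip
(iv) \emph{Summing the displacements.} Let
\[
\delta_k=\max_{j\le k}\ \sup_{s\ge s_j}|X_j(s)-W(s)|.
\]
Then $\delta_0=0$, and $\delta_k\le\delta_{k-1}+C$ by \eqref{crude}. Fix $k\le l$
and $s\ge s_k$. We bound $\sum_{j\le k}|D_j(s)|$, which dominates
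$|X_k(s)-W(s)|$. If $s\ge t_k+N$, the sum is at most $CL$ by \eqref{crude} and
\eqref{hyp}. So let $s<t_k+N$, in which case \eqref{omega} applies.

Group the indices $j\le k$ according to the integer $q$ for which
$2^{q-1}<s-t_j\le2^q$. Only values with $2^q\ge\Lambda L$ occur. By \eqref{hyp},
group $q$ has at most $C2^q\pi_q$ members. Consequently
\begin{equation}\label{sums}
\sum_{j\le k}\frac1{s-t_j}\le C\log N,\qquad
\sum_{j\le k}\frac1{(s-t_j)^2}\le\frac C{\Lambda L}.
\end{equation}
For $u\ge s$, compare $X_j$ with $W$ at $u$ and at $s_j$, and use
\eqref{apriori} at $s_j$. This gives
\begin{equation}\label{compare}
|X_j(u)-M_j|^2\le C\bigl\{|W(u)-W(s_j)|^2+\delta_k^2+L^2\Lambda\log\Lambda\bigr\}.
\end{equation}
If $2^{i-1}<u-t_j\le2^i$, then both $u$ and $s_j$ lie within $2^i$ of $s$, so
$|W(u)-W(s_j)|^2\le2^i\omega_i(s)$. For $j$ in group $q$ it follows that
\[
(s-t_j)\int_s^\infty\frac{|W(u)-W(s_j)|^2}{(u-t_j)^4}\,du
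\le C2^{-q}\sum_{i\ge q}4^{q-i}\omega_i(s).
\]
Since $\pi_q\le2^{i-q}\pi_i$ for $i\ge q$, the sum of these terms over $j$ is
at most $C\sum_i\pi_i\omega_i(s)\le CL$. Combining this with \eqref{D},
\eqref{sums} and \eqref{compare}, we obtain a constant $C_*$ such that
\[
\delta_k\le\max\Bigl\{\delta_{k-1},\ C_*L\log\Lambda
+\frac{C_*\delta_k^2}{\Lambda L}\Bigr\}.
\]
Fix $\Lambda$ so large that $9C_*^2\log\Lambda\le\Lambda$. We may assume that
$C_*$ exceeds the constant in \eqref{crude}. If
$\delta_{k-1}\le2C_*L\log\Lambda$, then $\delta_k\le3C_*L\log\Lambda$, and the
last display improves this to $\delta_k\le2C_*L\log\Lambda$. By induction,
$\delta_l\le CL$.

Finally,
\[
|M_k-W(t_k)|\le|M_k-X_k(s_k)|+\delta_l+|W(s_k)-W(t_k)|.
\]
The first term is at most $CL$ by \eqref{apriori}. For the last term, use
\eqref{omega} at $t_k$, keeping only the index $i$ with
$\Lambda L\le2^i<2\Lambda L$. For that index $\pi_i\ge1/(2\Lambda)$, so this term
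is also at most $CL$.
\end{proof}

\section{Gaussian approximation along a monotone sweep}\label{s:sweep}

\begin{proof}[Proof of Theorem~\ref{t:sweep}]
(i) \emph{The sweep.} Let $\psi$ truncate each coordinate of a vector to
$[-1,1]$, and put $\alpha=\kappa/(2\sqrt p)$. Starting from $v(0)=0$, define
\begin{gather*}
T_i(t)=T_i(t,v(t)),\qquad \chi_i(t)=\one\{U_i\le T_i(t)\},\\
\Psi(t)=\sum_ix_i(\chi_i(t)-t),\qquad \dot v(t)=-\alpha n\,\psi(\Psi(t)).
\end{gather*}
Stop at the time $t_\dagger$, the smaller of $1-1/n$ and the first $t\ge1/2$ with
$|v(t)|\ge\kappa\nu(t)$. Since $|\dot v|\le\kappa n/2$, the path remains in
$\cR$, and
\begin{equation}\label{Tdot}
\dot T_i=1+a_i'\dot v/n+\dot a_i'v/n\in[1/2,3/2].
\end{equation}
Each $\chi_i$ thus jumps at most once. Between jumps $\Psi$ is affine, so $v$ is
defined by direct integration. Write $S(t)=S(t,v(t))$. By \eqref{grad},
$\Psi=v+S$.

Consider the filtration generated by the $\chi_i$, stopped at $t_\dagger$. Given
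the history at a jump time, the $U_i$ not yet crossed are independent and
uniform on $(T_i,1)$. This is because moving them within those intervals does
not alter the history. Until the next jump the $T_i$ follow known curves.
Hence there are almost surely no simultaneous jumps, and $\chi_i$ has intensity
\[
r_i=(1-\eta_i)\dot T_i,\qquad\text{where}\quad
\eta_i=\frac{\chi_i-T_i}{1-T_i}=1-\frac{1-\chi_i}{1-T_i}.
\]
Differentiation gives $d\eta_i=(d\chi_i-r_i\,dt)/(1-T_i)$. Thus $\eta_i$ is a
martingale, as in the classical transform of the empirical process
(Khmaladze, 1981). Define the martingale
\begin{equation}\label{M}
M(t)=\sum_ix_i\int_0^t(1-s)\,d\eta_i(s)
=\sum_ix_i\int_0^tq_i\,(d\chi_i-r_i\,ds),\qquad q_i(t)=\frac{1-t}{1-T_i(t)} .
\end{equation}
Here $q_i\le4/3$ and $|q_i-1|\le C|v|/\nu$.

\medskip
(ii) \emph{A corrected bracket.} The steering perturbs the covariance rate of
$M$ by a relative amount of order one. The following correction removes that
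perturbation. For $y\in\mathbb R^p$ put
\[
Q_t(y)=\frac1n\sum_jx_jx_j'\,(a_j(t)'y),\qquad V(t)=ntI+Q_t(\Psi(t)).
\]
Then $MM'-V-\int_0^tn\Gamma(s)\,ds$ is a martingale, where
\[
n\Gamma=\sum_ix_ix_i'q_i^2r_i-nI-\dot Q_t(\Psi)
-Q_t\Bigl(\sum_ix_i(r_i-1)\Bigr).
\]
Let $r_i^0=1+a_i'\dot v/n$. By \eqref{a},
\[
\sum_ix_ix_i'r_i^0=nI+Q_t(\dot v),\qquad \sum_ix_i(r_i^0-1)=\dot v .
\]
The two terms $Q_t(\dot v)$ therefore cancel. With
$P_i(t)=x_ix_i'-Q_t(x_i)$ and \eqref{Tdot}, we get
\begin{equation}\label{Gamma}
n\Gamma=\sum_ix_ix_i'(q_i^2-1)r_i-\dot Q_t(\Psi)
+\sum_iP_i\Bigl\{(1-\eta_i)\frac{\dot a_i'v}n-r_i^0\eta_i\Bigr\}.
\end{equation}

\medskip
(iii) \emph{Pathwise bounds.} Assume \eqref{osc} with $m=n$, together with
\eqref{ratio} and \eqref{xa}. Assume also \eqref{hardy} for each of the finitely
many choices in which $c_i$ is a fixed entry of $x_i$, $P_i$ or
$P_i\otimes a_i$. Let $R(t)$ now denote the sum of the absolute values of the
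corresponding sums. These events fail with probability at most
$Ce^{-L}+Ce^{-cn\eps}$.

For $s\le t\le t_\dagger$, \eqref{osc} gives
\[
|S(t)-S(s)|\le C\sqrt{Ln(t-s)}+CL\le\alpha n(t-s)+CL.
\]
Suppose that a coordinate $\Psi_j(t)$ exceeds $1$, and let
$s=\sup\{u\le t:\Psi_j(u)\le1\}$. Then $\Psi_j(s)\le1+K$, and
$\dot v_j=-\alpha n$ on $(s,t)$. Hence $\Psi_j(t)\le CL$. Negative values are
treated in the same way. Using \eqref{size} as well, we have on $[0,t_\dagger]$
\begin{equation}\label{track}
|\Psi|\le CL,\qquad |v|\le C(\sqrt{L\nu}+L),\qquad |v|\le CR+CL .
\end{equation}
The third bound follows from $|v|\le|S(t,0)|+C\sqrt{L|v|}+CL$.

Put $t^*=1-C_1L/n$. We may assume that $t^*\ge3/4$, since otherwise no $t$ has
$\nu(t)\ge C_1L$. For large $C_1$, \eqref{track} gives $|v|<\kappa\nu$ on
$[1/2,t^*\wedge t_\dagger]$. Therefore $t_\dagger>t^*$.

For $t\le t^*$, \eqref{osc} at $w=(1,0)$ shows that
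$\sum(1-\chi_i)\le Cn(1-t)$. The matrix $\dot Q_t(\Psi)$ vanishes outside
$[\eps,1-\eps]$. Inside that interval it is bounded by $Cn|\Psi|/\nu$, and
$|\Psi|\le C\nu$ by \eqref{ratio}. Thus, on $[0,t^*]$,
\begin{equation}\label{rates}
\sum_i(1-\eta_i)+\sum_ir_i+|\dot Q_t(\Psi)|\le Cn,\qquad|\Gamma|\le C .
\end{equation}
Let $\eta_i^0=(\one\{U_i\le t\}-t)/(1-t)$. Then
\[
(1-t)(\eta_i-\eta_i^0)=\chi_i-\one\{U_i\le t\}+(1-\eta_i)(t-T_i).
\]
Hence \eqref{osc} and \eqref{rates} give
\begin{equation}\label{eta}
(1-t)\sum_i|\eta_i-\eta_i^0|\le C(|v|+L).
\end{equation}
Now replace $\eta_i$ by $\eta_i^0$ in the term $r_i^0\eta_i$ of \eqref{Gamma}.
As $|\dot v|\le\kappa n/2$, we have
$(1-t)|\sum P_ir_i^0\eta_i^0|\le CR$. By \eqref{track}--\eqref{eta} it follows that
\[
|\Gamma|\le\frac{C(|v|+L+R)}\nu\le\frac{C(L+R)}\nu\qquad\text{on }[L/n,t^*].
\]
Use \eqref{hardy} on this interval and \eqref{rates} on $[0,L/n]$. The result is
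\begin{equation}\label{energy}
\int_0^{t^*}n|\Gamma(t)|^2\,dt\le CL .
\end{equation}

\medskip
(iv) \emph{Application of Theorem~\ref{t:mart}.} Define the increasing process
\[
A(t)=nt+\sum_i\chi_i(t)+\int_0^t\Bigl(\sum_ir_i+|\dot Q_s(\Psi)|\Bigr)ds .
\]
For $0\le k\le N=n^2$, let $\vartheta_k=\inf\{t:A(t)\ge k\}\wedge t_\dagger$.
Almost surely, $A$ increases by at most $2$ between consecutive $\vartheta_k$.
The variations of $M$, $V$ and $\int n\Gamma$ are bounded by a constant times
that of $A$. So $M_k=M(\vartheta_k)$ and $V_k=V(\vartheta_k)$ have bounded
increments. By optional stopping,
\[
\Gamma_k=\E[\gamma_k\mid\cF_{k-1}],\qquad
\gamma_k=\int_{\vartheta_{k-1}}^{\vartheta_k}n\Gamma(t)\,dt,\qquad|\gamma_k|\le C,
\]
where $\cF_k$ is the history at time $\vartheta_k$. Let $W$ be the Brownian
motion of Theorem~\ref{t:mart}. It does not depend on $L$.

Put $t_k=n\vartheta_k$, and let $l$ be the last index with $\vartheta_l\le t^*$.
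We check \eqref{hyp}, with larger values of $K$ and $L$. First,
$|V_k-t_kI|\le CL$ by \eqref{track}. Second, \eqref{osc}, \eqref{Tdot} and
\eqref{rates} give
\[
A(t)-A(s)\le C\bigl(n(t-s)+L\bigr)\qquad(s\le t\le t^*).
\]
Since $k\le A(\vartheta_k)\le k+1$ for $k\le l$, this yields the second condition
in \eqref{hyp}. It also shows that $l\le Cn<N$.

Third, $\sum_{k\le l}|\gamma_k|^2\le CL$ by the Cauchy--Schwarz inequality and
\eqref{energy}. For adapted $y_k\in[0,1]$, the process
$\exp\sum_{j\le k}(\frac12\E[y_j\mid\cF_{j-1}]-y_j)$ is a supermartingale.
Apply the maximal inequality with $y_k=|\gamma_k|^2/C$. Outside a further event
of probability $e^{-L}$,
\[
\sum_{k\le l}|\Gamma_k|^2\le2\sum_{k\le l}|\gamma_k|^2+CL\le CL .
\]
Theorem~\ref{t:mart} now gives $|M_k-W(t_k)|\le CL$ for $k\le l$. Between
consecutive $\vartheta_k$, both $M(t)$ and $nt$ vary by at most $C$. With the
usual bound on the increments of $W$, we conclude that outside a further event
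of probability $Ce^{-L}$,
\begin{equation}\label{MW}
\sup_{t\le t^*}|M(t)-W(nt)|\le CL .
\end{equation}

\medskip
(v) \emph{The bridge.} The process
\[
W_n^0(t)=-\frac{1-t}{\sqrt n}\int_0^t\frac{dW(ns)}{1-s}
\]
is a standard Brownian bridge. By \eqref{M},
$\sum x_i\eta_i(t)=\int_0^tdM(s)/(1-s)$. Integration by parts gives
\[
\Bigl|(1-t)\sum_ix_i\eta_i(t)+\sqrt n\,W_n^0(t)\Bigr|
\le2\sup_{s\le t}|M(s)-W(ns)|\le CL\qquad(t\le t^*).
\]
On the other hand,
\[
S(t)=\sum_ix_i\eta_i(1-T_i)
=(1-t)\sum_ix_i\eta_i-\frac1n\Bigl(\sum_i\eta_ix_ia_i'\Bigr)v .
\]
Let $\nu(t)\ge C_1L$. Then $L/n\le t\le t^*$, and $|v|\le C\sqrt{L\nu}$ by
\eqref{track}. By \eqref{xa} and \eqref{eta}, the last term above is at most
$CL\nu/(n(1-t))\le CL$. Hence $|S+\sqrt n\,W_n^0|\le CL$. Since $v=\Psi-S$ and
$|\Psi|\le CL$, the theorem follows.
\end{proof}

\section{The Hungarian construction and its optimality}\label{s:final}

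\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $L=2\log n+z$. Work on the event of Theorem~\ref{t:sweep}, and assume also
\eqref{ratio} and \eqref{osc} with $m=n$. Let $t\in[\eps,1-\eps]$. We choose a
large constant $C_2$, and then a larger constant $C_3\ge\max(C_1,C_2^2)$.

Suppose first that $\nu(t)\ge C_3L$. Apply Lemma~\ref{l:loc} with $v_0=v(t)$ and
$r=C_2L$. On that ball $|v|\le C\sqrt{L\nu(t)}$, with $C$ independent of $C_2$
and $C_3$. So $(t,v)\in\cR$ once $C_3$ is large. By Theorem~\ref{t:sweep} and
\eqref{osc}, the left side of \eqref{loc} is at most $C(1+\sqrt{C_2})L$. This is
less than $r$ once $C_2$ is large. Therefore $|\hat v(t)-v(t)|\le C_2L$, and
\[
|\hat v(t)-\sqrt n\,W_n^0(t)|\le CL .
\]

Suppose next that $\nu(t)<C_3L$. By \eqref{ratio}, Lemma~\ref{l:loc} applies with
$v_0=0$ and $r=\kappa_1\nu(t)$. Hence $|\hat v(t)|\le CL$. By the maximal
inequality for the bridge, $\sqrt n\,|W_n^0(t)|\le CL$ for all such $t$, except
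with probability $Ce^{-L}$. So the same bound holds in this range.

Since $\hat v=\sqrt n\,GB_n$, this proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
We show that $\hat\beta$ has a jump of order $(\log n)/n$. We may take $n$ large.
After standardization ties are broken by another Euclidean norm, which does
not affect the argument. By Theorem~\ref{t:main} with $\eps=1/4$ and by
\eqref{lin}, the following holds with probability at least $1-C/n$:
\begin{equation}\label{levels}
|F_i(x_i'b)-t|\le C\sqrt{(\log n)/n}
\quad\text{for all $i$, all $t\in[\tfrac14,\tfrac34]$ and all minimizers $b$ of $\Phi_t$.}
\end{equation}

(i) \emph{A gap in the residuals.} Let $h=n^{-1/3}$, let $t_j=1/3+jh$ for
$0\le j\le1/(3h)$, and put $u_{ij}=F_i(x_i'\hat\beta(t_j))$. Let $\mathcal H$ be
generated by the $\hat\beta(t_j)$ and by the signs, in $\{-,0,+\}$, of all their
residuals. Call an observation \emph{free} if none of these residuals is zero.

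Fix a sign pattern and the values of the nonfree observations. In $\Phi_{t_j}$,
replace each term with a nonzero sign by the corresponding linear function. Up to
a constant, the resulting convex function does not depend on the free
observations. It agrees with $\Phi_{t_j}$ near any point whose residuals have the
given signs. By convexity, such a point is the least-norm minimizer of one
function if and only if it is so for the other. The pattern therefore occurs
exactly when the free observations lie in a certain product of intervals. It
follows that, given $\mathcal H$, the free $U_i$ are independent. Each is uniform
on the cell containing it in the partition of $(0,1)$ by the points $u_{ij}$.

Say that a free observation is in band $j$ if $u_{i,j-1}<U_i<u_{ij}$. Consider
the event that $|u_{ij}-t_j|\le h/4$ for all $i,j$, and that each band contains
at most $Cnh$ observations. This event is in $\mathcal H$. By \eqref{levels} and
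Lemma~\ref{l:osc}, it has probability at least $1-C/n$.

Put $\ell=c_1\log n$. On that event, the conditional probability that no
observation in bands $j$ and $j+1$ has $n|U_i-u_{ij}|\le\ell$ is at least
\[
\bigl(1-2\ell/(nh)\bigr)^{Cnh}\ge n^{-1/6},
\]
provided that $c_1$ is small. For odd $j$ these events are conditionally
independent, and there are at least $cn^{1/3}$ of them. So one of them occurs,
except with conditional probability $\exp(-cn^{1/6})$. Fix such a $j$ and put
$b^*=\hat\beta(t_j)$. Every observation either has zero residual at $b^*$ or
satisfies $n|U_i-u_{ij}|>\ell$.

\medskip
(ii) \emph{The gap forces a jump.} Let $t^*$ be the largest $t\le3/4$ for which
$b^*$ minimizes $\Phi_t$. By \eqref{levels}, $t^*-t_j\le C\sqrt{(\log n)/n}$, so
$t^*<3/4$. The function $\Phi_t$ is affine in $t$. Thus for $t_j<t<t^*$ its
minimizers are exactly the common minimizers of $\Phi_{t_j}$ and $\Phi_{t^*}$.
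Hence $\hat\beta(t)=b^*$ at $t_j$ and throughout $[t_j,t^*)$.

Consider the open convex set
\[
O=\{b:n|F_i(x_i'b)-u_{ij}|<\ell\text{ for all }i\}.
\]
No residual that is nonzero at $b^*$ changes sign on $O$. So $\Phi_t$ is affine
along each ray from $b^*$ within $O$. If a point of $O$ minimizes $\Phi_t$, then
$b^*$ does too. Therefore $\hat\beta(t)\notin O$ for $t^*<t\le3/4$. For such $t$
close to $t^*$, \eqref{levels} and Conditions F and X show that, for some $i$,
\[
\ell\le n\bigl|F_i(x_i'\hat\beta(t))-F_i(x_i'b^*)\bigr|
\le2ng_i(t^*)\bigl|x_i'(\hat\beta(t)-b^*)\bigr|
\le2Kn\bigl|G(t^*)(\hat\beta(t)-b^*)\bigr| .
\]
The functions $G$ and $\beta$ are continuous. So the oscillation of $GB_n$ at
$t^*$ is at least $\ell/(2K\sqrt n)$, and the uniform distance from $GB_n$ to any
continuous function is at least half of this.
\end{proof}

\end{document}
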